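# The Hardness of Synthesizing Petri Nets Even Approximately

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact synthesis of elementary net systems is NP-complete, even for very restricted transition systems. In practice one therefore relaxes the output: an event may be split into several transitions, and a place may hold several tokens. If every event occurs at most $k$ times, the trivial net with one transition per edge is within a factor $k$ of optimal. We show that this is best possible up to a constant factor. For every token bound $b$ there is a $c>0$ such that a factor $ck$ is NP-hard to achieve with $b$-bounded nets, even if the input is promised to be the reachability graph of an elementary net system. For unrestricted $k$ the gap is polynomial in the input size. A polynomial gap also holds for label splitting with arbitrary place/transition nets, whose exact synthesis is tractable. On the positive side, a polylogarithmic token bound allows every elementary input to be realized efficiently with subpolynomial overhead.

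## 1 Introduction

Net synthesis starts from a transition system (TS) $A$ and asks for a Petri net with one transition per event whose reachability graph is $A$. For place/transition nets this takes polynomial time [3]. For elementary net systems (ENSs) the decision problem, called feasibility, is NP-complete [4]. So is synthesis under any fixed token bound [21].

One can try to escape this hardness by restricting the input. Rosenke and Tredup [18] showed that this largely fails: feasibility stays NP-complete for $2$-fold TSs, in which every event labels at most two edges.

Synthesis tools instead relax the output. They use *label splitting* [8, 9], which lets several transitions represent one event. A solution then always exists, namely the *trivial net* with one place per state and one transition per edge. That net is only a copy of the input. The practical question is whether an efficient algorithm can find a substantially smaller net whenever one exists.

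The closest earlier results concern exact optimization. Minimum label splitting is NP-complete for place/transition nets, by Schlachter and Wimmel [19] and Tredup [20], and for several Boolean net types, by Devillers and Tredup [11]. The latter authors also exclude constant approximation ratios for a different task, deleting few edges, events or states [10]. These results leave room for an algorithm that always finds a net with nearly the minimum number of transitions.

We rule out such algorithms unless P = NP. In Figure 1, a factor compares the number of transitions with the optimum, and $|A|$ is the number of edges. The constants $c,\gamma>0$ depend at most on $b$.

| Input | Target nets | Result |
|---|---|---|
| feasible and $k$-fold, $k$ fixed | $b$-bounded, $b$ fixed | factor $k$ is trivial, factor $ck$ is NP-hard (Theorem 4) |
| feasible | $b$-bounded, $b$ fixed | factor $\lvert A\rvert^{\gamma}$ is NP-hard (Theorem 4) |
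| arbitrary | any class between ENSs and place/transition nets | factor $\lvert A\rvert^{\gamma}$ is NP-hard (Theorem 9) |
| feasible | $O(\log^3\lvert A\rvert)$-bounded | factor $\lvert A\rvert^{o(1)}$ in polynomial time (Theorem 10) |

*Figure 1. The approximability of synthesis.*

Thus even when no splitting is needed, it is NP-hard to get below a constant fraction of the transitions of the trivial net. The parameter $k$ of [18] does not help exact synthesis, but it determines the best approximation ratio.

The main difficulty is that a net may split every event many times, which defeats the usual gadgets. We build gadgets that survive this. They force the markings to be almost linear functions of the states, by the polynomial Freiman–Ruzsa theorem of Gowers, Green, Manners and Tao [14]. The token bound makes these functions sparse, and sparse functions can be decoded. The gadgets are variants of the long code [6], and the decoding follows a pattern known from lattice problems [2].

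Sections 2 and 3 set up the notions and the common part of our reductions. Section 4 treats bounded nets and Section 5 unrestricted nets. Section 6 gives the algorithm. The technical proofs are deferred to Section 8.

## 2 Preliminaries

A TS $A$ has finite sets $S$ of states and $E$ of events, edges $s\xrightarrow{e}s'$, and an initial state $s_0$. As in [18], it is deterministic and has no loops, parallel edges, unreachable states or unused events. It is *$k$-fold* if no event labels more than $k$ edges.

A *region* is a map $R:S\to\{0,1\}$, identified with a set of states, such that $R(s')-R(s)$ depends only on the event of the edge $s\xrightarrow{e}s'$. The event *enters*, *exits* or *obeys* if this value is $1$, $-1$ or $0$. The TS is *feasible* if it has two properties:

- **SSP:** any two states are separated by a region.
- **ESSP:** if $e$ does not occur at $s$, then $e$ exits some region that excludes $s$.

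The feasible TSs are exactly the reachability graphs of ENSs [5].

A *net* is a place/transition net with places $P$ whose transitions are labeled by events. Arc weights and side conditions are allowed. Firing a transition adds a fixed vector, its *effect*, to the marking. A net is *$b$-bounded* if no reachable marking has more than $b$ tokens on a place. After adding complementary places, an ENS is a $1$-bounded net.

A *simulation* of $A$ in a net $N$ is a map $M:S\to\mathbb N^P$ with two properties. The marking $M(s_0)$ is initial, and for every edge $s\xrightarrow{e}s'$ some $e$-labeled transition leads from $M(s)$ to $M(s')$. We use the three standard notions of implementation [10]:

- $N$ *embeds* $A$ if some simulation is injective.
- $N$ *language-simulates* $A$ if, for some simulation, every label enabled at $M(s)$ occurs at $s$.
- $N$ *realizes* $A$ if its labeled reachability graph is isomorphic to $A$.

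We say that $N$ *implements* $A$ if any of these holds. Every implementation has at least $|E|$ transitions. The trivial net realizes a $k$-fold TS with at most $k|E|$ transitions.

Logarithms and the entropy $H$ are to base $2$, and $[d]=\{1,\dots,d\}$. A random variable $Z$ is *$(K,\varepsilon)$-small given $U$* if there are sets $L(u)$ of size at most $K$ with $\Pr[Z\notin L(U)]\le\varepsilon$. For constant $U$ we just say $(K,\varepsilon)$-small.

A function of $(K_i,\varepsilon_i)$-small variables is $(\prod K_i,\sum\varepsilon_i)$-small. If $Z$ is $(K,\varepsilon)$-small and takes at most $n$ values, then conditioning on whether $Z\in L$ gives

$$H(Z)\le 1+\log K+\varepsilon\log n. \tag{1}$$

In all lemmas below, $K\ge1$ and $0<\varepsilon\le\frac12$.

## 3 Tests, Experiments, and Cubes

We first turn synthesis into a question about differences. Fix a finite set $X$ of *points*. A *test* is a set $\tau$ of pairs $(x,y)$ of points with $x\ne y$ and with pairwise distinct first components.

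Let $M$ map $X$ to an abelian group. The *difference* of $(x,y)$ is $M(y)-M(x)$. The *cost* of $\tau$ under $M$ is the least $|L|+|L'|$ such that every difference in $\tau$ belongs to $L'-L=\{l'-l: l'\in L',\,l\in L\}$.

**Lemma 1.** *From a list of $t\ge|X|$ tests with at most $k$ pairs each, one can compute in polynomial time a $k$-fold TS $A$ with $X\subseteq S$ and $|E|\le 9t$ such that:*

1. *If $N$ implements $A$ with simulation $M$, then $M$ is injective on $X$. The number of transitions of $N$ is at least the total cost of the tests under $M$.*
2. *Suppose $X$ is colored with $q$ colors and $M:X\to\{0,1\}^P$ is injective. Suppose that, within each test, the difference of $(x,y)$ depends only on the color of $x$. Then a labeled ENS with at most $9qt$ transitions realizes $A$. If $q=1$, then $A$ is feasible.*

*Proof.* Tests are distinguished by their position in the list. For each point $x$, divide the tests in which $x$ is a first component into as few groups of size at most $k$ as possible. Groups of different points count as different. There are at most $|X|+t$ groups.

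The TS has the edges

$$s_0\xrightarrow{h_x}x,\qquad x\xrightarrow{h'_x}s_0,\qquad s_0\xrightarrow{h_\tau}z_\tau$$

for all points $x$ and tests $\tau$. For every $(x,y)\in\tau$, with $\Gamma$ the group of $x$ containing $\tau$, it also has

$$z_\tau\xrightarrow{g_\Gamma}z_{\tau,x}\xrightarrow{g'_\Gamma}w_{\tau,x},\qquad w_{\tau,x}\xrightarrow{e_\tau}x,\qquad w_{\tau,x}\xrightarrow{e'_\tau}y.$$

This is a $k$-fold TS with at most $4|X|+5t\le9t$ events.

(1) The event $h'_x$ occurs only at $x$, so a language simulation is also injective on $X$. Let $L$ and $L'$ be the sets of effects of the transitions labeled $e_\tau$ and $e'_\tau$. Every difference in $\tau$ lies in $L'-L$. Summing over $\tau$ proves the claim.

(2) Split $e_\tau$ and $e'_\tau$ into events $e_{\tau,a}$ and $e'_{\tau,a}$ according to the color $a$ of $x$. This leaves at most $9qt$ events, and we show that the result is feasible. We may assume that with each coordinate $M_p$ the map $1-M_p$ is also a coordinate of $M$.

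The $h$-events occur only once and so put no condition on regions. The following sets are regions. All $g$- and $e$-events that are not listed obey.

| Name | States | Behavior |
|---|---|---|
| $R_0$ | $s_0$ | |
| $R_X$ | $X$ | all $e,e'$ enter |
| $R_Z$ | all $z_\tau$ | all $g_\Gamma$ exit |
| $R_\tau$ | $z_\tau$ and all $z_{\tau,x},w_{\tau,x}$ | $e_{\tau,a},e'_{\tau,a}$ exit |
| $R_\Gamma$ | the targets of $g_\Gamma$ | $g_\Gamma$ enters, $g'_\Gamma$ exits |
| $R'_\Gamma$ | $\bigl(\bigcup_{\tau\in\Gamma}R_\tau\bigr)\setminus R_\Gamma$ | $g_\Gamma$ exits, $g'_\Gamma$ enters, $e_{\tau,a},e'_{\tau,a}$ exit for $\tau\in\Gamma$ |
| $R_a$ | all $w_{\tau,x}$ with $x$ of color $a$ | $g'_\Gamma$ enters for the groups of such $x$, all $e_{\tau,a},e'_{\tau,a}$ exit |
| $R_p$ | all $x$ and $w_{\tau,x}$ with $M_p(x)=1$ | $g'_\Gamma$ enters for the groups of such $x$, $e'_{\tau,a}$ changes $R_p$ by $M_p(y)-M_p(x)$ |

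The last row is a region by the hypothesis on differences.

For the SSP, the regions $R_0,R_X,R_Z,R_\Gamma$ separate states of different kinds, and the $R_\tau$ separate states of different tests. Within one test, the $R_\Gamma$ separate the $z_{\tau,x}$ and the $R_p$ separate the $w_{\tau,x}$. The $R_p$ also separate the points.

For the ESSP, the sources of each event form an intersection of regions that it exits:

- for $h_x$ and $h_\tau$, take $R_0$;
- for $h'_x$, take $R_X$ and all $R_p$ with $M_p(x)=1$;
- for $g_\Gamma$, take $R_Z\cap R'_\Gamma$, and for $g'_\Gamma$, take $R_\Gamma$;
- for $e_{\tau,a}$ and $e'_{\tau,a}$, take $R_\tau\cap R_a$. ∎

We obtain tests by sampling. An *experiment* is a triple $(U,x,y)$ of random variables on a finite uniform space $\Omega$ of *seeds*, where $x$ and $y$ are points and $y$ is determined by $U$ and $x$. A map $M$ *passes* it with parameters $(K,\varepsilon)$ if $M(y)-M(x)$ is $(K,\varepsilon)$-small given $U$.

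**Lemma 2.** *Let $k\ge2$ and $r\ge1$. From an experiment one can compute a list of $(k|\Omega|)^{O(r)}$ tests, in time polynomial in its length. The length depends only on $k$, $r$ and $|\Omega|$. Each test consists of at most $k$ outcomes $(x,y)$ with a common value of $U$. If $M$ fails the experiment with parameters $(K,\varepsilon)$, where $K=128k^{2r}/\varepsilon$, then the average cost of the tests is at least*

$$2^{-9}\varepsilon^3k^{1-1/r}.$$

Our points come from cubes. For a finite set $D$, the *cube* $Q(D)$ consists of all subsets of $[d]\times D$. We view such a subset as $d$ rows, each a subset of $D$.

All random sets, and tuples of random sets, will have independent and identically distributed rows. Their *row law* is rational and does not depend on $d$. Finitely many row laws can therefore share a seed space $\Omega=\Omega_0^d$ with $\Omega_0$ fixed.

For disjoint random sets $I,J$ in a cube, the experiment $(I,\,J,\,I\cup J)$ is called a *shift*. It asks that adding $I$ have few different effects. Shifts control the failure of additivity,

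$$\Delta(I,J)=M(I\cup J)-M(I)-M(J)+M(\emptyset).$$

**Lemma 3.** *Let $I,J$ be disjoint random sets whose row law gives $(\emptyset,\emptyset)$ positive probability. There are six shifts and a constant $C$, determined by this law, with the following property. If a map $M$ into any abelian group passes the shifts with parameters $(K,\varepsilon)$, then $\Delta(I,J)$ is $((K/\varepsilon)^C,15\varepsilon)$-small.*

Lemmas 2 and 3 are proved in Section 8.

## 4 The Hardness of Beating the Trivial Net

**Theorem 4.** *Let $b\ge1$.*

1. *There is a $c>0$ such that, for every fixed $k\ge1/c$, it is NP-hard to distinguish the following cases for a $k$-fold TS $A$:*
   - *$A$ is feasible;*
   - *every $b$-bounded net implementing $A$ has more than $ck|E|$ transitions.*
2. *For every $\beta\in(0,1)$ there is a $\gamma>0$ such that the same holds with the bound $k^{1-\beta}|E|$ when $k$ is part of the input and $k\ge|A|^\gamma$.*

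We reduce from label cover. Each vertex is represented by a cube. A satisfying labeling will supply regions, while the places of a small $b$-bounded net would supply good labelings.

Fix a prime $\ell\ge4(b+1)$ and an integer $B$ with

$$\sum_{\xi=0}^{\ell-1}|\cos(\pi\xi/\ell)|^B\le2. \tag{2}$$

A *game* is a bipartite graph with a label set $D_u$ for each vertex $u$. Each edge $(u,v)$, called a *constraint*, carries a surjection $\pi:D_u\to D_v$. A labeling $\lambda$ satisfies it if $\pi(\lambda(u))=\lambda(v)$. With label sets of one constant size on each side, it is NP-hard to distinguish:

- **Yes:** every label of every vertex occurs in a labeling that satisfies all constraints.
- **No:** no labeling satisfies more than a fraction $1/(4B^2)$ of the constraints.

This is the repeated coloring game, as used in [12]. By Petrank [16], it is NP-hard to distinguish $3$-colorable graphs from graphs in which every $3$-coloring leaves a fixed fraction of the edges monochromatic. Label each edge by one of its six proper colorings, label each vertex by a color, and require consistency. A constant number of parallel repetitions gives the No condition [17]. The Yes condition follows by permuting the colors separately in each repetition.

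The gadgets rest on two lemmas, both proved in Section 8. Identify a set with its indicator vector. Call a random $Y\in Q(D)$ *block-uniform* if, for some fixed partition of $D$, each row is a uniformly random union of blocks. A uniform $Y$ is an example.

**Lemma 5.** *For every $D$ there is a finite list of shifts, with row laws depending only on $D$ and $\ell$, such that the following holds. If $M:Q(D)\to\mathbb F_\ell^P$ passes them with parameters $(K,\varepsilon)$, then there is a linear map $\Lambda:\mathbb F_\ell^{[d]\times D}\to\mathbb F_\ell^P$ such that, for every block-uniform $Y$,*

$$H(M(Y)-\Lambda Y)=O(\eta),\qquad\text{where }\eta=\log(K/\varepsilon)+\varepsilon d.$$

*The implied constant depends only on $|D|$ and $\ell$.*

For $p\in P$ and $j\in D$, let $\Lambda_{p,j}\in\mathbb F_\ell^d$ be the vector of coefficients of coordinate $p$ of $\Lambda$ on $[d]\times\{j\}$.

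**Lemma 6.** *Suppose $M:Q(D)\to\{0,\dots,b\}^P\subseteq\mathbb F_\ell^P$ and a linear map $\Lambda$ satisfy $H(M(Y)-\Lambda Y)\le h$ for uniform $Y$. Then there is a subspace $W\subseteq\mathbb F_\ell^d$ of dimension at most $|D|2^{|D|}h$ such that, for every $p$, fewer than $B$ labels $j$ have $\Lambda_{p,j}\notin W$.*

Given a game, add a *root* $o$ with a single label. The construction has three parts.

**Cubes.** The set $X$ is the disjoint union of the cubes $Q_u=Q(D_u)$ over all vertices, including the root.

**Shifts.** A constraint $(u,v)$ receives the shifts of Lemma 5 for $Q_u$, $Q_v$ and $Q_o$.

**Links.** For $Y\in Q_v$, put $\pi^*Y=\{(i,j):(i,\pi(j))\in Y\}\in Q_u$. The constraint receives the experiment with constant $U$, uniform $x\in Q_v$, and $y=\pi^*x$. It also receives the analogous link from $Q_o$ to $Q_v$, given by the constant map $D_v\to D_o$.

Every constraint has the same constant number $C_1$ of experiments. Apply Lemma 2 to each, concatenate the lists, and repeat the whole list until it has length $t\ge|X|$. Let $A$ be the TS of Lemma 1. The height $d$ is chosen below.

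**Lemma 7.** *In the Yes case, $A$ is feasible.*

*Proof.* Define $M:X\to\{0,1\}^P$ with one coordinate indicating each cube, and one coordinate $(i,\lambda)$ for each $i\in[d]$ and each satisfying labeling $\lambda$. On $x\in Q_u$, the latter is $1$ exactly if $(i,\lambda(u))\in x$.

The map is injective because every label is used by some $\lambda$. In a shift, the difference is determined by the added set. In a link, the coordinates $(i,\lambda)$ do not change, so the difference is constant. Lemma 1(2) applies with $q=1$. ∎

**Lemma 8.** *There is an integer $C\ge1$, depending only on $b$, with the following property in the No case. Let $M:X\to\{0,\dots,b\}^P$ be injective. Call a constraint good if $M$ passes all its experiments with parameters $(K,\varepsilon)$. If at least three quarters of the constraints are good, then $d\le C\eta$.*

*Proof.* Reduce $M$ modulo $\ell$. It stays injective and still passes the experiments of good constraints. For each cube $Q_u$ involved in a good constraint, fix $\Lambda^u$ by Lemma 5 and $W_u$ by Lemma 6. Then $\dim W_u=O(\eta)$. Put

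$$L_u(p)=\{j\in D_u:\Lambda^u_{p,j}\notin W_u\},$$

and put $L_u(p)=\emptyset$ for all other vertices. Each of these lists has fewer than $B$ labels.

Consider a good constraint $(u,v)$ and a uniform $Y\in Q_v$. By its link, (1) and Lemma 5,

$$H(\Lambda^u\pi^*Y-\Lambda^vY)=O(\eta).$$

A linear image of uniform bits has entropy at least the rank of the map, as one sees by conditioning on all bits outside a column basis. So the map in this display has rank $O(\eta)$. The same argument applies to the link from the root. Hence there is a subspace $W_{uv}\subseteq\mathbb F_\ell^d$ of dimension $O(\eta)$ that contains $W_u$, $W_v$ and all the vectors

$$\Lambda^v_{p,a}-\sum_{j\in\pi^{-1}(a)}\Lambda^u_{p,j},\qquad \Lambda^o_p-\sum_{a\in D_v}\Lambda^v_{p,a}. \tag{3}$$

Fix a place $p$. Call a constraint *consistent* if $\pi(L_u(p))$ meets $L_v(p)$. Choosing labels at random from the nonempty lists satisfies each consistent constraint with probability at least $1/B^2$. So at most a quarter of the constraints are consistent, and at least half are good and inconsistent.

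For such a constraint, every $\Lambda^v_{p,a}$ lies in $W_{uv}$. If $a\notin L_v(p)$, it lies in $W_v$. If $a\in L_v(p)$, then no preimage of $a$ is in $L_u(p)$, and we use the first vector in (3). The second vector in (3) now gives $\Lambda^o_p\in W_{uv}$.

Let $\rho$ be the rank of $\Lambda^o$, and choose $\rho$ independent vectors $\Lambda^o_p$. Each lies in $W_{uv}$ for at least half of the constraints. Some $W_{uv}$ therefore contains at least $\rho/2$ of them, so $\rho=O(\eta)$. For uniform $Y\in Q_o$, injectivity gives

$$d=H(M(Y))\le\rho\log\ell+H(M(Y)-\Lambda^oY)=O(\eta).\qquad∎$$

*Proof of Theorem 4.* Put $\varepsilon=1/(2C)$ and $K=128k^{2r}/\varepsilon$. Let $d$ be the least integer greater than $2C\log(K/\varepsilon)$. Then $d>C\eta$ and $d=O(r\log k)$. For a game of size $n$, the construction takes time $n^{O(1)}k^{O(r^2)}$.

In the Yes case, $A$ is feasible by Lemma 7. In the No case, let a $b$-bounded net implement $A$. By Lemmas 1(1) and 8, more than a quarter of the constraints are not good. So the simulation fails more than a fraction $1/(4C_1)$ of the experiments. By Lemmas 1 and 2, the number of transitions exceeds

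$$\frac{2^{-9}\varepsilon^3}{4C_1}\,k^{1-1/r}\,t\ \ge\ 2c\,k^{1-1/r}|E|,\qquad\text{where } c=\frac{2^{-9}\varepsilon^3}{72\,C_1}.$$

The constant $c$ depends only on $b$.

For (1), take $r=\lceil\log k\rceil$, so that $k^{1-1/r}\ge k/2$.

For (2), take $r=\lceil2/\beta\rceil$ and $k=n$. The construction is polynomial, so $k\ge|A|^\gamma$ for some $\gamma>0$. For large $n$ we have $2ck^{1-1/r}\ge k^{1-\beta}$. ∎

The No case used only that the simulation is injective and bounded by $b$ on $X$. This can be checked in polynomial time. So it is also NP-hard to find a net of the stated size, together with its simulation, under the promise that $A$ is feasible.

## 5 The Hardness of Label Splitting for Unrestricted Nets

Without a token bound, feasible inputs can be synthesized exactly in polynomial time [3]. A polynomial gap returns once the optimal net itself needs label splitting.

**Theorem 9.** *There is a $\gamma>0$ such that, given a TS $A$ and a number $m$, it is NP-hard to distinguish the following cases:*

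- *a labeled ENS with at most $m$ transitions realizes $A$;*
- *every net implementing $A$ has more than $|A|^\gamma m$ transitions.*

*Hence minimum label splitting is NP-hard to approximate within $|A|^\gamma$, for each kind of implementation and every class of nets that contains the ENSs.*

*Proof.* For a graph $G$ with $n$ vertices, it is NP-hard to distinguish $\chi(G)\le n^{1/5}$ from $\chi(G)\ge n^{4/5}$ [13, 22]. We may assume that $n$ is large.

Let $(I,J)$ be uniform among the $3^d$ pairs of disjoint subsets of $[d]$. Write $I^v=I\times\{v\}$.

**Cubes.** The set $X$ is the disjoint union of a cube $Q_v=Q(\{v\})$ for each vertex and a cube $Q_{uv}=Q(\{u,v\})$ for each edge.

**Edge experiments.** Each edge $uv$ receives the shifts of Lemma 3 for $(I^u,J^v)$ in $Q_{uv}$ and for $(I^v,J^v)$ in $Q_v$. It also receives two links, which are experiments with constant $U$. One leads from $I^u\in Q_u$ to $I^u\in Q_{uv}$, and the other from $J^v\in Q_v$ to $J^v\in Q_{uv}$. There are at most $7n^2$ experiments. Apply Lemma 2 to each with $r=2$ and $k=n^{18}$.

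**Color tests.** For each seed, form the test consisting of the pairs $(\emptyset,I^v)$ in $Q_v$, over all vertices $v$. The test is empty if $I=\emptyset$.

Repeat the two lists so that the color tests make up exactly half of all $t\ge|X|$ tests. Let $A$ be the TS of Lemma 1, and put $m=\lfloor 9tn^{1/5}\rfloor$.

Suppose $G$ has a proper coloring with $q\le n^{1/5}$ colors. Give the points of $Q_v$ the color of $v$, and color the other points arbitrarily. Define $M$ with one coordinate indicating each cube, and one coordinate $(i,a)$ for each row $i$ and color $a$. The latter is $1$ on $x$ if $x$ contains some $(i,v)$ with $v$ of color $a$.

The ends of an edge have different colors, so $M$ is injective and is affine on each cube. Differences in edge experiments are determined by $U$. Differences within a color test are determined by the color. By Lemma 1(2), a labeled ENS with at most $m$ transitions realizes $A$.

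Now suppose $\chi(G)\ge n^{4/5}$, and assume that a net with fewer than $tn^{2/5}/2$ transitions implements $A$. Let $M_v$ and $M_{uv}$ be the restrictions of its simulation to the cubes, each translated to vanish at $\emptyset$. We write $M_v(I)$ for $M_v(I^v)$.

Put $\varepsilon=1/(64n^2)$ and $K=128k^4/\varepsilon$. One failed experiment would contribute a cost of at least

$$\frac{t}{14n^2}\,2^{-9}\varepsilon^3n^9=\Omega(tn).$$

So all experiments are passed.

If $v\mapsto M_v(I)$ is a proper coloring of $G$, the corresponding color test has at least $n^{4/5}$ distinct differences, and hence cost at least $2n^{2/5}$. This happens for fewer than half of the seeds. Some edge $uv$ therefore satisfies

$$\Pr[M_u(I)=M_v(I)]\ge1/n^2. \tag{4}$$

Consider

$$Z=M_{uv}(I^u\cup J^v)-M_v(I\cup J)-M_u(I)+M_v(I).$$

With $\Delta_{uv}$ and $\Delta_v$ denoting the failures of additivity in $Q_{uv}$ and $Q_v$, we have

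$$Z=\Delta_{uv}-\Delta_v+\bigl(M_{uv}(I^u)-M_u(I)\bigr)+\bigl(M_{uv}(J^v)-M_v(J)\bigr).$$

By Lemma 3 and the two links, $Z$ is $(n^C,32\varepsilon)$-small for an absolute constant $C$. Let $L$ be the corresponding set of values.

By (4), with probability at least $1/(2n^2)$ we have

$$M_{uv}(I^u\cup J^v)\in M_v(I\cup J)+L.$$

The right side ranges over at most $2^dn^C$ values in total. The left side is injective in $(I,J)$. Thus $1/(2n^2)\le(2/3)^dn^C$, which is false for a suitable $d=O(\log n)$.

With this $d$ the construction is polynomial, and the gap is at least $n^{1/5}/18$. ∎

## 6 The Tractability of Synthesis with Growing Token Bounds

The exponent in Theorem 4(2) must tend to zero as $b$ grows, unless P = NP. This follows from an algorithm that trades tokens for transitions. Its use of digits and squared norms is borrowed from Behrend's construction of progression-free sets.

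**Theorem 10.** *Let $A$ be feasible with $n\ge2$ states, let $\ell$ be a prime, and put $d=\lceil2\log n/\log\ell\rceil$. In time polynomial in $|A|$ and $\ell$ one can compute:*

1. *an $(\ell-1)$-bounded net that embeds $A$ and has at most $2n^{2/\log\ell}|E|$ transitions;*
2. *a $d\ell^2$-bounded net that realizes $A$ and has at most $4d\ell^2n^{2/\log\ell}|E|$ transitions.*

*For $\ell=\Theta(\log n)$, the second net is $O(\log^3n)$-bounded and has $n^{O(1/\log\log n)}|E|$ transitions.*

*Proof.* Consider the maps $f:S\to\mathbb F_\ell$ whose change along an edge depends only on its event. They form a vector space, and Gaussian elimination finds a basis. This space contains all regions, so a random member separates any given pair of states with probability $1-1/\ell$.

Fix the basis coefficients one at a time by conditional expectations. This yields a member that leaves at most a fraction $1/\ell$ of any given set of pairs unseparated. After $d$ rounds we have an injective map $F:S\to\{0,\dots,\ell-1\}^d$.

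Over the integers, each coordinate of $F(s')-F(s)$ takes at most two values on the edges of one event. So each event has at most $2^d\le2n^{2/\log\ell}$ different difference vectors.

(1) Use one transition for each event and difference vector, and places holding $F_i$ and $\ell-1-F_i$ tokens. Each transition consumes the negative part of its effect and produces the positive part.

(2) Split the transitions further according to $\|F(s')\|^2-\|F(s)\|^2$, which takes at most $2d\ell^2$ values. For each state $z$, use a place holding $\|F(s)-F(z)\|^2$ tokens at state $s$. Expanding the square shows that each transition has a well-defined effect on this place.

Let a transition consume the least number of tokens that the place holds at any of its sources. Let it produce this number plus its effect, which is nonnegative. The transition then fires correctly at all its sources. If $z$ is not a source, the transition needs a token from the place of $z$, which is empty at $z$. Distinct states have distinct markings, so the net realizes $A$. ∎

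## 7 Conclusion

Relaxing the output does not remove the hardness of elementary net synthesis. Under any fixed token bound, the best polynomial-time ratio on $k$-fold inputs is $\Theta(k)$ unless P = NP, and the trivial net attains it. Without a token bound, label splitting still has a polynomial gap.

Three questions remain. We do not know whether the threshold $\Theta(k)$ also holds for unrestricted nets. Our instances have large state degree, unlike those of [18]. Finally, our lower bounds concern label splitting, where each state has one marking. They do not cover nets with silent transitions or with several markings for one state.

## 8 Auxiliary Proofs

### 8.1 Proof of Lemma 2

A *fiber* is a maximal set of seeds with the same value of $U$. Choose a prime $m$ between $\max(k,|\Omega|)$ and twice that number. For each fiber, fix a map $\varphi$ from $\mathbb F_m$ onto it that is as balanced as possible. It gives each seed of the fiber a probability within a factor $2$ of uniform.

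We make one test for each seed $\omega_0$ and each polynomial $f$ over $\mathbb F_m$ of degree less than $2r$. In the fiber of $\omega_0$, take the seeds $\omega_i=\varphi(f(i))$ for $i\in[k]$. The test consists of their pairs $(x,y)$ with $x\ne y$. This gives $|\Omega|m^{2r}$ tests. For fixed $\omega_0$ and random $f$, the $\omega_i$ are $2r$-wise independent.

Suppose $M$ fails, and put $\alpha=\varepsilon/2$. Call a seed *light* if its difference is nonzero and is shared by less than a fraction $2/K$ of its fiber. The other seeds of a fiber have at most $K/2+1\le K$ differences. So more than a fraction $\varepsilon$ of all seeds are light. Hence at least a fraction $\alpha$ of the seeds $\omega_0$ lie in fibers with a light fraction of at least $\alpha$.

Fix such an $\omega_0$. The expected number of light $\omega_i$ is at least $\alpha k/2$. With probability at least $\alpha/4$, there are therefore at least $\alpha k/4$ of them.

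A *relation* is a sequence of $2s$ distinct indices of light seeds, with $1\le s\le r$, whose differences have alternating sum zero. There are at most $2k^{2r}$ candidate sequences. Each is a relation with probability at most $4/K$, as one sees by conditioning on all but its last seed. So a relation exists with probability at most $8k^{2r}/K=\alpha/8$.

With probability at least $\alpha/8$, there are thus at least $\alpha k/4$ light indices and no relation. Let $L,L'$ attain the cost $\nu$ of such a test. Form a bipartite multigraph on $L$ and $L'$ with one edge $(l,l')$ for each light index, where $l'-l$ is its difference.

A cycle of length at most $2r$ would be a relation. By the Moore bound, a graph on $\nu$ vertices without such cycles has at most $2\nu^{1+1/r}$ edges. Hence

$$\nu\ge(\alpha k/8)^{r/(r+1)}\ge(\alpha/8)\,k^{1-1/r}.$$

The average cost is at least $\alpha(\alpha/8)^2k^{1-1/r}=2^{-9}\varepsilon^3k^{1-1/r}$. ∎

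### 8.2 Proof of Lemma 3

Call a finitely supported law $\mu$ on pairs *connected* if its support is the edge set of a connected bipartite graph. In the next two lemmas, $(U,V)$ consists of $d$ independent samples from a connected law $\mu$. The first is a form of a theorem of Ahlswede and Gács [1], and we include a proof.

**Lemma 11.** *There is a $\theta>0$, depending only on $\mu$, such that for all sets $\mathcal A,\mathcal B$,*

$$\Pr[U\in\mathcal A,\ V\in\mathcal B]\le\bigl(\Pr[U\in\mathcal A]\Pr[V\in\mathcal B]\bigr)^{(1+\theta)/2}.$$

*Proof.* Write $\mathrm{KL}$ for relative entropy in natural units, and use subscripts for marginals. We first find $\kappa\in(0,1)$ such that every law $\nu$ on the support of $\mu$ satisfies

$$\mathrm{KL}(\nu_1\|\mu_1)+\mathrm{KL}(\nu_2\|\mu_2)\le(2-\kappa)\,\mathrm{KL}(\nu\|\mu). \tag{5}$$

Let the support have $s$ elements and least probability $\mu_{\min}$. Put $f=\nu/\mu$ and $f_i=\nu_i/\mu_i$. Let $\sigma$ be the maximum of $|f-f_i|$ over the support and over $i=1,2$. We have

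$$\mathrm{KL}(\nu\|\mu)-\mathrm{KL}(\nu_i\|\mu_i)=\mathrm{KL}(\nu\|f_i\mu).$$

By Pinsker's inequality, these two nonnegative quantities sum to at least $\mu_{\min}^2\sigma^2/2$.

By connectedness, $f$ varies by at most $2s\sigma$. Its mean is $1$, so $\mathrm{KL}(\nu\|\mu)\le\mathbb E_\mu(f-1)^2\le4s^2\sigma^2$. This proves (5) with $\kappa=\mu_{\min}^2/(8s^2)$.

Inequality (5) extends to $\mu^d$. Expand all three terms by the chain rule. On the left, conditioning on both components of the earlier samples can only increase the terms, by convexity. Then apply (5) to each sample.

Finally, let $\nu$ be $\mu^d$ conditioned on $U\in\mathcal A$ and $V\in\mathcal B$, an event of probability $p>0$. The right side of (5) is $(2-\kappa)\ln(1/p)$. The left side is at least $-\ln(\Pr[U\in\mathcal A]\Pr[V\in\mathcal B])$. Take $1+\theta=2/(2-\kappa)$. ∎

**Lemma 12.** *If a function $Z$ of $(U,V)$ is $(K,\varepsilon)$-small given $U$ and also given $V$, then it is $((K/\varepsilon)^C,5\varepsilon)$-small, where $C$ depends only on $\mu$.*

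*Proof.* Put $\alpha=\varepsilon/K$ and $p_z=\Pr[Z=z]$. Let

$$\mathcal A_z=\{u:\Pr[Z=z\mid U=u]\ge\alpha\},$$

and define $\mathcal B_z$ likewise for $V$. Then $\Pr[U\in\mathcal A_z]\le p_z/\alpha$. Smallness gives $\Pr[U\notin\mathcal A_Z]\le\varepsilon+K\alpha=2\varepsilon$. The same bounds hold for $V$. By Lemma 11,

$$\Pr[p_Z<\rho]\le4\varepsilon+\sum_{z:\,p_z<\rho}(p_z/\alpha)^{1+\theta}\le4\varepsilon+\rho^\theta\alpha^{-1-\theta}.$$

For $\rho=(\varepsilon\alpha^{1+\theta})^{1/\theta}$ this is $5\varepsilon$. At most $1/\rho\le(K/\varepsilon)^{(2+\theta)/\theta}$ values have $p_z\ge\rho$. ∎

*Proof of Lemma 3.* The row law of $(I,J)$ need not be connected, so we add a third set. Let $J'$ be a uniformly random subset of the complement of $I\cup J$. Then

$$\Delta(I,J)=\Delta(J,J')+\Delta(I,J\cup J')-\Delta(I\cup J,J').$$

All three pairs on the right have connected row laws. In the first and third, an empty row of $J'$ is compatible with every possible row of the other set. In the second, an empty row of $I$ is compatible with every subset of $D$, by hypothesis.

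For each of these pairs $(U,V)$, take the shifts $(U,V,U\cup V)$ and $(V,U,U\cup V)$. Passing them makes $\Delta(U,V)$ $(K,\varepsilon)$-small given $U$ and given $V$. Apply Lemma 12 three times. ∎

### 8.3 Proof of Lemma 5

We use the entropy form of the polynomial Freiman–Ruzsa theorem [14, Theorem 1.3] in the following special case. Let $\Xi,\Xi'$ be independent copies of a random variable in a finite vector space over $\mathbb F_\ell$. Then there is a subspace $V$ such that, for an independent uniform $U_V\in V$,

$$H(\Xi+U_V)-\tfrac12H(\Xi)-\tfrac12\log|V|\ \le\ O(\ell^3)\bigl(H(\Xi+\Xi')-H(\Xi)\bigr). \tag{6}$$

Translating $M$, we may assume $M(\emptyset)=0$. Extend it to all vectors $z\in\mathbb F_\ell^{[d]\times D}$ by

$$F(z)=\sum_{a\ne0}a\,M(z^{-1}(a)).$$

*Step 1: $F$ is almost additive.* Let $Z$ be a uniform vector. Let $Y$ be independent of $Z$ and be either a uniform vector or a block-uniform set. Partition $[d]\times D$ into the cells $I_{a,a'}=Z^{-1}(a)\cap Y^{-1}(a')$.

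Each set occurring in $F(Z)$, $F(Y)$ or $F(Z+Y)$ is a union of cells other than $I_{0,0}$. Split off its cells one at a time. This writes its $M$-value as the sum of the $M$-values of its cells plus a bounded number of terms $\Delta(I,J)$.

Every pair $(I,J)$ that arises satisfies the hypothesis of Lemma 3, because $Z$ and $Y$ both vanish on a given row with positive probability. Our list consists of the shifts for all these pairs, over the finitely many laws of $Y$.

In $F(Z+Y)-F(Z)-F(Y)$, the value $M(I_{a,a'})$ has coefficient $(a+a')-a-a'=0$. Only the $\Delta$-terms remain. Each takes at most $3^{d|D|}$ values, so Lemma 3 and (1) give

$$H\bigl(F(Z+Y)-F(Z)-F(Y)\bigr)=O(\eta). \tag{7}$$

*Step 2: $F$ is almost linear.* As is standard, we apply (6) to the graph $\Xi=(Z,F(Z))$. By (7),

$$H(\Xi+\Xi')-H(\Xi)=H\bigl(F(Z)+F(Z')\mid Z+Z'\bigr)=O(\eta).$$

Let $V$ be the resulting subspace. Let $V_1$ be its projection to the first factor, and put $V_0=\{w:(0,w)\in V\}$. With $h=H(\Xi\bmod V)$, we have

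$$H(\Xi+U_V)=h+\log|V|,\qquad |V|=|V_0||V_1|,$$

$$H(\Xi)=\log|V_1|+H(Z\bmod V_1)\le\log|V_1|+h.$$

The left side of (6) is therefore at least $\frac12(h+\log|V_0|)$.

Choose a linear map $\Lambda$ with $(z,\Lambda z)\in V$ for all $z\in V_1$. The map $(z,w)\mapsto w-\Lambda z$ sends $V$ into $V_0$. So $\Xi\bmod V$ determines $F(Z)-\Lambda Z$ up to $|V_0|$ possibilities, and

$$H(F(Z)-\Lambda Z)\le h+\log|V_0|=O(\eta). \tag{8}$$

*Step 3: return to the cube.* We use self-correction, as in [7]. For block-uniform $Y$ we have $F(Y)=M(Y)$, and so

$$M(Y)-\Lambda Y=(F-\Lambda)(Z+Y)-(F-\Lambda)(Z)-\bigl(F(Z+Y)-F(Z)-F(Y)\bigr).$$

Both $Z$ and $Z+Y$ are uniform. By (7) and (8), each of the three terms has entropy $O(\eta)$. ∎

### 8.4 Proof of Lemma 6

Start with $W=\{0\}$. As long as some place $p$ has a set $J$ of $B$ labels with $\Lambda_{p,j}\notin W$ for all $j\in J$, record $(p,J)$ and add all $|D|$ vectors $\Lambda_{p,j}$ to $W$. It suffices to show that each set $J$ is recorded at most $h$ times.

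Let $P'$ be the set of places recorded with $J$, and put $s=|P'|$. For each $j\in J$, the vectors $\Lambda_{p,j}$ with $p\in P'$ are independent. So the matrix with these rows has an invertible $s\times s$ submatrix $A_j$.

Condition on all bits of $Y$ outside the columns of these submatrices. The restriction of $\Lambda Y$ to $P'$ becomes a constant plus $\sum_{j\in J}A_jY_j$, with independent uniform $Y_j\in\{0,1\}^s$.

We bound its point probabilities by a Fourier argument in the style of Halász [15]. Put $\phi(\xi)=\prod_{i=1}^s|\cos(\pi\xi_i/\ell)|$. By Fourier inversion, Hölder's inequality and (2), every value has probability at most

$$\ell^{-s}\sum_{\xi\in\mathbb F_\ell^s}\prod_{j\in J}\phi(A_j^{\mathsf T}\xi)\ \le\ \ell^{-s}\sum_{\xi\in\mathbb F_\ell^s}\phi(\xi)^B\ \le\ (2/\ell)^s.$$

The same bound then holds without the conditioning.

Some value of $M(Y)-\Lambda Y$ has probability at least $2^{-h}$. When it occurs, the restriction of $\Lambda Y$ to $P'$ lies in a fixed set of size $(b+1)^s$. Hence

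$$2^{-h}\le\bigl(2(b+1)/\ell\bigr)^s\le2^{-s},$$

and $s\le h$. ∎
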